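# Homotopically trivial simple loops on bridge surfaces and Heegaard surfaces of large distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the essential simple loops on a Heegaard surface, or on a bridge surface of a link, that are null-homotopic in the ambient manifold, provided the Hempel distance exceeds a constant depending only on the surface. They are the images of the meridians under the group generated by the homotopically trivial homeomorphisms of the two halves. This answers a question of Minsky for all splittings of large distance, and carries a theorem of Lee and Sakuma on 2-bridge links over to all higher bridge numbers. We also describe the epimorphisms onto the resulting groups that preserve the upper generators.

## 1. Introduction

Let $M=H_+\cup_S H_-$ be a Heegaard splitting of a closed 3-manifold, or a bridge decomposition of a link complement. The meridians of $H_+$ and $H_-$ are null-homotopic in $M$. A homeomorphism of $H_\pm$ homotopic to the identity does not change the homotopy class in $M$ of any loop on $S$. Applying such homeomorphisms of the two halves in turn, one obtains many more null-homotopic simple loops. Minsky asked the following [Go, Question 5.4].

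**Question 1.** When does every essential simple loop on $S$ that is null-homotopic in $M$ arise in this way?

For 2-bridge links, Ohtsuki, Riley and Sakuma [ORS] used these loops to construct epimorphisms between link groups. Lee and Sakuma [LS1] proved that there are no other null-homotopic simple loops on a 2-bridge sphere, and deduced a description of the upper-meridian-pair-preserving epimorphisms. Their result was later extended to even Heckoid orbifolds [LS2], and it enters the classification of epimorphisms between 2-bridge knot groups [ALSS]. All this work concerns the 4-times punctured sphere.

For more complicated surfaces, the closest earlier work is that of Ohshika and Sakuma [OS]. For splittings of large Hempel distance they obtained, with Bowditch, a free product decomposition of the group in question. For Heegaard splittings that also have bounded combinatorics, they found a non-empty open set of projective laminations containing no null-homotopic simple loop. Koda and Sakuma [KS] refined Question 1 in terms of homotopy motions. We know of no earlier theorem that determines the null-homotopic simple loops in this setting.

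We show that the answer to Question 1 is affirmative whenever the distance is large (Main Theorem 2.2). The genus and the bridge number are arbitrary, and bounded combinatorics is not assumed. The corresponding epimorphisms are described in Main Theorem 2.3.

The plan follows [LS1]: a small cancellation argument shows that a null-homotopic loop contains a long part of a relator, and this is then translated into a statement about the curve graph. The continued fractions of [LS1] are replaced by scales obtained from work of Bowditch [Bw]. We also use Whitehead's cut vertex condition [Wh], the planarity idea of Zieschang and Otal [Zi, Ot], loops resembling the bicorns of Przytycki and Sisto [PS], and Johannson's deformation theorem [Jo]. No hyperbolic structure on $M$ is needed.

## 2. Main result

Let $V_\pm$ be a handlebody of genus $g$. Let $t_\pm\subset V_\pm$ be a union of $n\ge0$ disjoint proper arcs, called *strings*, that are simultaneously parallel into the boundary. A *$(g,n)$-splitting* is obtained by gluing $(V_+,t_+)$ to $(V_-,t_-)$ along their boundaries. Put
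$$H_\pm=V_\pm-t_\pm,\qquad S=\partial H_\pm,\qquad M=H_+\cup_S H_- .$$
The case $n=0$ is a Heegaard splitting, and the case $g=0$ is an $n$-bridge decomposition of a link in $S^3$. We assume $3g+2n\ge5$. A *constant*, or a *bounded* quantity, is one that depends only on $(g,n)$ unless otherwise stated.

A loop in $S$ is *essential* if it is homotopic neither to a point nor into a neighbourhood of a puncture. Let $d$ be the distance in the curve graph of $S$. It is bounded in terms of the intersection number $i(\cdot,\cdot)$ [He, MM].

Let $\Delta_\pm$ be the set of *meridians* of $H_\pm$, that is, essential simple loops bounding disks in $H_\pm$. The *Hempel distance* is $d(\Delta_+,\Delta_-)$. Let $Z$ be the set of essential simple loops that are null-homotopic in $M$.

Let $\Gamma_\pm$ be the kernel of the map $\mathrm{MCG}(V_\pm,t_\pm)\to\mathrm{Out}(\pi_1(H_\pm))$. As in [LS1, OS, KS], orientation-reversing homeomorphisms are allowed. Let $\hat\Gamma$ be the group of mapping classes of $S$ generated by $\Gamma_+$ and $\Gamma_-$. The following is immediate from the definitions.

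**Proposition 2.1.** *The group $\hat\Gamma$ preserves the homotopy classes in $M$ of loops on $S$. In particular, $\hat\Gamma(\Delta_+\cup\Delta_-)\subset Z$.*

Our main theorem gives the reverse inclusion.

**Main Theorem 2.2.** *There is a constant $D$ such that every $(g,n)$-splitting with $d(\Delta_+,\Delta_-)\ge D$ satisfies*
$$Z=\hat\Gamma(\Delta_+\cup\Delta_-).$$
*More precisely, for every $\gamma\in Z-\Delta_\pm$ there is $\varphi\in\Gamma_\pm$ with*
$$d(\varphi(\gamma),\Delta_\mp)\le d(\gamma,\Delta_\pm)-d(\Delta_+,\Delta_-)+D-2. \tag{2.1}$$

The first assertion follows from the second by induction on $d(\gamma,\Delta_+\cup\Delta_-)$.

**Main Theorem 2.3.** *Suppose $d(\Delta_+,\Delta_-)\ge D$. Let $M'=H_+\cup_S H'$ be any $(g,n)$-splitting with the same upper half, and let $\Delta'$ be the set of meridians of $H'$. Then the identity of $\pi_1(H_+)$ induces an epimorphism $\pi_1(M')\to\pi_1(M)$ if and only if $\Delta'=\varphi(\Delta_+)$ or $\Delta'=\varphi(\Delta_-)$ for some $\varphi\in\hat\Gamma$.*

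Section 3 introduces disk systems and words, and derives Main Theorem 2.3 from Main Theorem 2.2. Section 4 associates a sequence of scales with a minimal diagram of the splitting. In Section 5 we prove that two arcs with the same long word are parallel on $S$, which is our small cancellation condition. In Section 6 we deduce that a null-homotopic loop contains a long part of a relator. Main Theorem 2.2 is proved in Section 7, and Section 8 discusses its scope.

## 3. Disk systems and words

Write $F=\pi_1(H_+)$, a free group of rank $g+n$. Let $\hat S$ be the boundary of the universal cover of $H_+$. It is a planar surface, and it covers $S$ with deck group $F$.

A *disk system* for $H_+$ is a union $a$ of disjoint meridians whose disks cut $V_+$ into one ball if $n=0$, and into $n$ balls containing one string each if $n\ge1$. Let $\hat a$ be its preimage in $\hat S$. Cutting $S$ along $a$, or $\hat S$ along $\hat a$, gives *regions*, whose boundary circles we call *holes*. If $n=0$, a region is a sphere with $2g\ge4$ holes. If $n\ge1$, a region of $S$ is a twice-punctured sphere with holes, and a region of $\hat S$ is a plane with infinitely many holes.

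Let $T$ be the tree dual to $\hat a$. The holes of a region correspond to the edges at a vertex. The group $F$ acts freely on the set of edges. A vertex stabilizer is trivial or is generated by a loop around a string. An element of $F$ is *elliptic* if it fixes a vertex, and *hyperbolic* otherwise.

A *wave* is a path in a region of $\hat S$ that has both ends on one hole and is not homotopic, relative to its ends, into that hole. A path in minimal position with $\hat a$ either traces a geodesic of $T$ or contains a wave. A multicurve $\beta$ is *tight* if its lifts trace geodesics of $T$.

Let $\beta$ be tight. The closures of the components of $\beta-a$ are its *steps*. A *segment* of length $k$ is a path made of $k$ consecutive steps. Its *word* is the $F$-orbit of the segment of $T$ traced by a lift. Two lifted segments tracing the same segment of $T$ are *parallel* if, together with two arcs of $\hat a$, they bound a disk. This disk is a *rectangle*, the two arcs are its *ends*, and the common length is its *height*.

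A *turn* is a pair of distinct edges of $T$ with a common vertex. A word *takes* a turn if some segment in the orbit contains both edges.

**Definition 3.1.** A set of turns is *full* if the following hold at every vertex $v$.

- **(F1)** Let $L$ be a finite non-empty set of edges at $v$, and let $e\notin L$ be an edge at $v$. If some edge at $v$ lies outside $L\cup\{e\}$, then some turn in the set joins $L$ to such an edge.
- **(F2)** The turns in the set connect all the orbits of edges at $v$ under the stabilizer of $v$.

A word is *full* if the set of turns it takes is full.

**Lemma 3.2.** *Let $\omega$ be a simple wave, or a non-contractible simple loop, in a region of $\hat S$. Then every full set contains a turn whose two holes are disjoint from $\omega$ and separated by $\omega$.*

*Proof.* Each side of $\omega$ contains a hole disjoint from $\omega$, and one side contains only finitely many. For a wave, apply (F1) with $e$ the hole containing its ends. For a loop, let $L$ be the set of holes on a finite side, chosen so that the other side has at least two holes, and let $e$ be one of those. ∎

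*Proof of Main Theorem 2.3 assuming Main Theorem 2.2.* The identity induces an epimorphism if and only if $\Delta'\subset Z$. So the if part follows from Proposition 2.1.

Suppose $\Delta'\subset Z$, and take a disk system $a'$ for $H'$. One of its components lies in $\varphi(\Delta_\epsilon)$ for some $\varphi\in\hat\Gamma$ and some sign $\epsilon$. By (2.1), an element of $Z$ within distance 1 of $\Delta_\epsilon$ belongs to $\Delta_\epsilon$. Hence all components of $a'$ lie in $\varphi(\Delta_\epsilon)$. They normally generate the kernel $K'$ of $\pi_1(S)\to\pi_1(H')$. Thus $K'\subset\varphi_*(K_\epsilon)$, where $K_\epsilon$ is the kernel for $H_\epsilon$. Both quotients are free of rank $g+n$, and free groups of finite rank are Hopfian. So $K'=\varphi_*(K_\epsilon)$, and $\Delta'=\varphi(\Delta_\epsilon)$ by Dehn's lemma. ∎

## 4. Scales associated with a diagram

From now on $d(\Delta_+,\Delta_-)\ge3$. Fix disk systems $a$ for $H_+$ and $b$ for $H_-$, in minimal position, for which $i(a,b)$ is as small as possible. They fill $S$. Put
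$$C_0=6|\chi(S)|,\qquad N=10^4C_0 .$$

We call $b$ *vertical* and $a$ *horizontal*. The *height* $\operatorname{ht}(c)$ and the *width* $\operatorname{wd}(c)$ of a path $c$ are the numbers of its crossings with $a$ and with $b$. For a loop we take the minimum over its homotopy class. Paths lying in $a\cup b$ are first pushed off slightly.

**Lemma 4.1.** *Let $\omega$ be a simple arc in a region of $S$ that lifts to a wave. Then some meridian $u$ disjoint from $a$ has $\operatorname{wd}(u)\le2\operatorname{wd}(\omega)$. In particular, $b$ is tight.*

*Proof.* The ends of $\omega$ divide a component $a_1$ of $a$ into arcs $A$ and $A'$. Both $\omega\cup A$ and $\omega\cup A'$ are meridians that can be pushed off $a$.

One of them can replace $a_1$ in the disk system. Indeed, $\omega$ and a chord of the disk of $a_1$ bound a disk that cuts a ball of the system into $B_1$ and $B_2$, where $B_2$ contains no string. Add this disk, and remove the half of the disk of $a_1$ adjacent to $B_2$. If the other side of $a_1$ faces $B_2$, remove the half adjacent to $B_1$ instead.

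Say the new curve is $\omega\cup A$. Minimality gives $\operatorname{wd}(\omega)\ge\operatorname{wd}(A')$, so $u=\omega\cup A'$ works. If a step of $b$ lifted to a wave, then $u$ would be disjoint from $a\cup b$, which is impossible. ∎

The components of $a-b$ are called *gaps*, and the length of a horizontal segment is its number of gaps. A gap with a chosen side is *singular* if the component of $S-(a\cup b)$ on that side is not an unpunctured square. An Euler characteristic count shows that there are at most $C_0$ singular gaps. Each side of each component of $a$ has one, because no region is an annulus. A rectangle between vertical segments is a grid of squares, and its *width* is the length of its ends.

**Lemma 4.2.** *A vertical segment of length $(C_0+1)k$ contains two distinct subsegments of length $k$ with parallel lifts running in the same direction.*

*Proof.* Consider the directed vertical segments of length $k$ that start from the two ends of a gap. They are parallel unless the strip between them runs into a singular gap. Each singular gap accounts for at most $k$ such failures. So there are at most $C_0k$ parallel classes, while the given segment has $C_0k+1$ subsegments of length $k$. ∎

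We need two elementary facts. Let $\alpha$ and $\beta$ be multicurves in minimal position.

- **(E1)** An arc of $\alpha$ and an arc of $\beta$ that cross with the same sign at both ends form an essential loop. Indeed, this loop acts hyperbolically on the tree dual to $\alpha$ in the universal cover of $S$.
- **(E2)** A connected graph in $S$ that contains an essential loop carries an essential simple loop running over each edge at most twice. Take an essential embedded cycle if there is one. Otherwise, join two cycles surrounding different punctures by an arc.

We also use the following theorem of Bowditch [Bw, Sections 4–6]; see [Ta] for a treatment of multicurves.

**Theorem 4.3 (Bowditch).** *There is a constant $R$ with the following property. Let $\alpha,\beta$ be multicurves filling $S$, let $I=i(\alpha,\beta)$, and for $s>0$ put*
$$\ell_s(u)=\max\{\,i(u,\alpha)/s,\ s\,i(u,\beta)/I\,\}.$$
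*Then there is an essential simple loop $c_s$ with $i(c_s,u)\le R\,\ell_s(u)$ for every essential simple loop $u$. If $\alpha$ and $\beta$ are connected, then $c_s$ lies within distance $R$ of every geodesic from $\alpha$ to $\beta$.*

Thus $d(u,c_s)$ is bounded in terms of $\ell_s(u)$. Taking for $u$ the components of $\alpha$ and $\beta$ gives $\ell_s(c_s)\le R$. In particular, $d(c_s,c_{s'})$ is bounded for $s\le s'\le2s$.

**Lemma 4.4.** *In this situation, let $\sigma$ be an arc of $\beta$ meeting $\alpha$ in $y\ge1$ points.*

1. *If $y\ge4C_0$, there is an arc $\eta_0\subset\alpha$ of length at most $4I/y$, meeting $\sigma$ in at most three points, such that $\sigma\cup\eta_0$ carries an essential simple loop $u_0$ as in* (E2). *Moreover, $\ell_y(u_0)$ is bounded.*
2. *Let $\eta\subset\alpha$ be an arc meeting $\sigma$ in at most $k$ points. Let $u$ be an essential simple loop homotopic to a product of at most $k$ subarcs of $\sigma$ and $\eta$. Then $d(u,c_y)$ is bounded in terms of $k$.*

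*Proof.* (1) At least $y/2$ of the crossings have the same sign, and $\alpha$ has at most $C_0$ components. So two crossings of the same sign are joined by an arc of $\alpha$ of length at most $4I/y$. A shortest such arc $\eta_0$ contains at most one further point of $\sigma$. Apply (E1) and (E2). The bound on $\ell_y(u_0)$ follows from the lengths of $\sigma$ and $\eta_0$.

(2) If $y<4C_0$, both $u$ and $c_y$ have bounded intersection with $\alpha$. Otherwise, the numbers of branch points of the graph $\sigma\cup\eta\cup\eta_0$, and of passages of $u$ and $u_0$ over each edge, are bounded in terms of $k$. Hence so is $i(u,u_0)$. ∎

We now take $(\alpha,\beta)=(a,b)$ in Theorem 4.3.

**Proposition 4.5.** *There is a constant $D_0$ such that, if $d(\Delta_+,\Delta_-)\ge D_0$, there are powers of two $h_1,\dots,h_{12}$ and $w_1,\dots,w_{12}$ with the following properties. The product $h_jw_j$ is independent of $j$, we have $h_1,w_{12}\ge N$ and $h_{j+1}\ge Nh_j$, and for all $i<j$:*

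1. *An essential simple loop disjoint from $a$ has width greater than $Nw_1$. One disjoint from $b$ has height greater than $Nh_{12}$.*
2. *No essential loop has both height at most $Nh_i$ and width at most $Nw_j$.*
3. *Every vertical segment of length at least $h_j/4$ meets every horizontal segment of length at least $w_i/4$.*
4. *No rectangle has both height at least $h_j$ and width at least $w_i$.*
5. *$d(c_s,\Delta_-)\le D_0$ whenever $h_1\le s\le I$.*

*Proof.* Let $I'$ be the least power of two with $I'\ge I$. For $s=1,2,4,\dots,I'$, put $\psi(s)=d(c_s,\Delta_-)$. Consecutive values of $\psi$ differ by a bounded amount. The loop $c_1$ is at bounded distance from $a$, and $c_{I'}$ is at bounded distance from $b$.

Choose a large constant $N'$, and then a much larger constant $D_0$. Let $h_j$ be the largest $s$ with $\psi(s)\ge(13-j)N'$, and put $w_j=I'/h_j$. Then $\psi(h_j)$ differs from $(13-j)N'$ by a bounded amount independent of $N'$. This gives the inequalities between the scales, and (5). It also shows that the distances between the loops $c_{h_j}$, and from each of them to $\Delta_\pm$, are at least $N'/2$. Each of (1)–(3) now follows by taking $N'$ large.

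(1) A loop violating the first statement would be close to both $\Delta_+$ and $c_{h_1}$. One violating the second would be close to both $\Delta_-$ and $c_{h_{12}}$.

(2) By (E2), a loop violating this statement yields a simple loop $u$ with $\ell_{h_i}(u),\ell_{h_j}(u)\le4N$. Then $u$ is close to both $c_{h_i}$ and $c_{h_j}$.

(3) Suppose $\sigma$ and $\tau$ are disjoint vertical and horizontal segments of lengths $h_j/4$ and $w_i/4$. They are embedded by (1). Apply Lemma 4.4(1) to each. We get a horizontal arc $\eta_0$ of length at most $16w_j$ and a vertical arc $\eta_0'$ of length at most $16h_i$. We also get loops $u_0$ and $u_0'$, carried by $\sigma\cup\eta_0$ and $\tau\cup\eta_0'$, that are close to $c_{h_j}$ and $c_{h_i}$ respectively. By (E1) and (2), the arcs $\eta_0$ and $\eta_0'$ meet at most twice. So the union of the four arcs has boundedly many branch points. Hence $i(u_0,u_0')$ is bounded, a contradiction.

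(4) Suppose there is such a rectangle. Take a horizontal segment of length $w_i/4$ at its centre, and a vertical segment of length $h_j/4$ starting at an end of a singular gap. They meet by (3). So a lift of the singular gap lies inside the rectangle, which is absurd. ∎

We assume $d(\Delta_+,\Delta_-)\ge D_0$ from now on. Properties (1)–(4) are preserved when we exchange $a$ with $b$ and $h_j$ with $w_{13-j}$. Consequently, everything deduced from them for $H_+$ has a counterpart for $H_-$.

## 5. Small cancellation conditions for diagrams of large distance

A word is *vertical* if it is the word of a segment of $b$. A pair $(a',\beta)$ is *admissible* if $a'$ is a disk system for $H_+$ whose dual tree is equivariantly identified with $T$, and $\beta$ is a multicurve that is tight with respect to $a'$. For example, $(a,b)$ is admissible.

The aim of this section is the following theorem. It is a finite, uniform counterpart of the double incompressibility of laminations studied in [Le].

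**Theorem 5.1.** *Let $(a',\beta)$ be admissible. Let $p$ and $q$ be distinct lifted segments of $\beta$ that trace the same segment of $T$. If their word is vertical and has length at least $5h_5$, then $p$ and $q$ are parallel.*

We first establish two properties of vertical words.

**Lemma 5.2.** *Every vertical word of length $h_2$ is full. Every wave with respect to $a$, and every non-contractible loop in $\hat S$, has width greater than $100w_1$.*

*Proof.* The steps of $b$ fall into at most $C_0$ parallel classes, which we call *bundles*. A bundle is *heavy* if it has more than $100w_1$ steps, and *light* otherwise. By Proposition 4.5(3), a vertical segment of length $h_2$ contains a step of every heavy bundle. So it suffices for the first assertion to show that the turns of the heavy bundles form a full set.

A simple loop or arc in a region of $S$ that crosses only light bundles, each at most twice, has width at most $200C_0w_1$. By Proposition 4.5(1) and Lemma 4.1:

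$(*)$ Such a loop is not essential, and such an arc does not lift to a wave.

Suppose (F2) fails. In some region of $S$, the union of the holes and the heavy bundles is then disconnected. A boundary curve of a neighbourhood of one component separates two holes, contrary to $(*)$.

Suppose (F1) fails for $L$ and $e$. We may assume that $L$ is a component of the graph of heavy turns with $e$ deleted. Put $L^+=L\cup\{e\}$ if a heavy turn joins $L$ to $e$, and $L^+=L$ otherwise.

No two members of $L^+$ lie in the same orbit of the vertex stabilizer. Otherwise, take a shortest path of heavy turns in $L^+$ from a hole to a distinct translate of it. Repeating this path by that translation gives an embedded line through a member of $L$. The line contains $e$ at most once, so one of its rays lies in $L$. This contradicts the finiteness of $L$.

Hence the holes in $L^+$ and the heavy bundles between them project injectively to a region of $S$. Take a thin neighbourhood of the holes in $L$ and the heavy bundles meeting them. Some component of its frontier separates $L$ from a hole outside $L\cup\{e\}$. This component is a non-contractible loop or a wave, and its projection contradicts $(*)$.

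Finally, a wave or a non-contractible loop in a region contains a simple wave or a simple non-contractible loop. By Lemma 3.2, this crosses every step of some heavy bundle. A non-contractible loop in $\hat S$ in minimal position either lies in a region or contains a wave. ∎

**Lemma 5.3.** *A segment of $T$ of length $h_5$ whose word is vertical does not lie on the axis of an element of translation length at most $3h_2$.*

*Proof.* Suppose a vertical segment $\sigma$ has a lift tracing part of the axis of such an element $x$. Apply Lemma 4.2 to initial subsegments of $\sigma$, with $k=4h_2$ and with $k=h_4$. In each case, close up the part of $\sigma$ between the two parallel subsegments along an end of the rectangle. This gives loops $u_1,u_2$, which we base at the initial point of $\sigma$ by paths along $\sigma$. By Proposition 4.5(4),
$$\operatorname{ht}(u_1)\le Nh_2,\qquad \operatorname{wd}(u_1)\le2w_1,\qquad \operatorname{wd}(u_2)\le2w_3,$$
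and the width bounds hold for the based loops.

The image $x_r\in F$ of $u_r$ carries a subsegment of the axis of length greater than $3h_2$ to another one, preserving direction. So $x_rxx_r^{-1}$ and $x$ agree on an edge, and hence are equal. Thus $x_1$ and $x_2$ translate the axis of $x$, and they commute.

The commutator of $u_1$ and $u_2$ therefore lifts to a loop in $\hat S$ of width at most $8w_1$. By Lemma 5.2 it is trivial in $\pi_1(S)$. So $u_1$ and $u_2$ are non-zero powers of one element $u$, which is essential because $x_1$ is hyperbolic. Then $\operatorname{ht}(u)\le Nh_2$ and $\operatorname{wd}(u)\le2w_3$, contrary to Proposition 4.5(2). ∎

Let $(a',\beta)$ be admissible, and let $\sigma$ be a segment of $\beta$ with a vertical word of length at least $5h_5$. Number its crossings with $a'$ consecutively, and call these numbers *positions*. An arc $A\subset a'$ is *crowded* if $\sigma$ crosses its interior in the same direction at two positions that are at most $3h_2$ apart and at least $h_5$ from the ends of $\sigma$.

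**Lemma 5.4.**

1. *Suppose every subsegment of $\sigma$ of length $h_2$ has a step that ends in the interior of $A$, arriving from a fixed side. Then $A$ is crowded, at two positions within $3h_2$ of the middle of $\sigma$.*
2. *If $A$ is crowded, the two corresponding lifts of $\sigma$ through a lift of $A$ do not trace the same segment of $T$ for $h_5$ steps on either side of $A$. In particular, $A$ is not an end of a rectangle of height $h_5$.*

*Proof.* (1) Three consecutive subsegments in the middle of $\sigma$ give three distinct crossings, and two have the same direction.

(2) Otherwise an element of $F$ shifts a subsegment of length $h_5$ along the segment traced by $\sigma$ by at most $3h_2$. This contradicts Lemma 5.3. ∎

*Proof of Theorem 5.1.* Let $p$ and $q$ cross the components $D_0,\dots,D_k$ of $\hat a'$, at points $p_i,q_i\in D_i$. Let $\sigma$ be the projection of $p$.

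Between $D_i$ and $D_{i+1}$, the steps of $p$ and $q$ cut a region into two *cells*. These cells form two *strips*, which meet $D_i$ in the two arcs $A_i$ and $A_i'$ bounded by $p_i$ and $q_i$. We use the same symbols for the projections of these arcs. Call a cell *open* if it is not a disk. We must show that one strip has no open cell.

Suppose the cell between $A_i$ and $A_{i+1}$ is open. The two steps together with $A_i$, pushed into the cell, form a simple wave based on $D_{i+1}$. By Lemmas 5.2 and 3.2, every subsegment of $\sigma$ of length $h_2$ has a lifted step joining a hole inside the cell to a hole outside it other than $D_{i+1}$. This step cannot cross $p$ or $q$, so it ends in the interior of $A_i$. Thus $A_i$ satisfies the hypothesis of Lemma 5.4(1), and so does $A_{i+1}$.

Now suppose a strip has an open cell. By Lemma 5.4(2), it does not contain $h_5$ consecutive cells that are disks. So every arc $A_i$ of this strip is joined to an arc bordering an open cell by a rectangle of height less than $h_5$, possibly zero. Follow the two crossings given by Lemma 5.4(1) through this rectangle. Both positions shift by the same amount, less than $h_5$. Since $k\ge5h_5$, it follows that $A_i$ is crowded.

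Suppose both strips have open cells. Then all $A_i$ and $A_i'$ are crowded. Among those with $h_5\le i\le k-h_5$, choose one, say $A=A_i$, that is minimal under inclusion in $S$.

Let $l$ be a position with $h_5\le l\le k-h_5$ at which $\sigma$ crosses the interior of $A$. Translate $p,q$ to segments $p^*,q^*$ by the element carrying $D_l$ to $D_i$. Then $p^*$ crosses the interior of $A$. By minimality, $q^*$ crosses $D_i$ outside $A$. So the two pairs of points are linked on $D_i$.

The pairs $(p,q)$ and $(p^*,q^*)$ must then trace the same segment of $T$ for $h_5$ steps on each side of $D_i$. Otherwise they leave some region through different holes. Joining each pair along its own hole would give two disjoint arcs with linked ends on one side of $D_i$, which is impossible in a planar surface.

Applying this to the two positions that make $A$ crowded, we contradict Lemma 5.4(2). ∎

## 6. Singular disks in the ambient manifold

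In this section we prove the following analogue of Greendlinger's lemma. It plays the part of the boundary subword theorem in [LS1, Section 6].

**Theorem 6.1.** *Let $x\in F$ be non-trivial, and suppose that it is trivial in $\pi_1(M)$. Then $x$ is hyperbolic with translation length greater than $h_6$, and its axis contains a vertical word of length $h_6$.*

We first show that a path of small width mostly follows vertical segments.

**Lemma 6.2.** *Let $p$ be a path in $\hat S$ that traces a geodesic of $T$, crossing the components $D_0,\dots,D_k$ of $\hat a$. Suppose $k\le Nh_6/2$ and $\operatorname{wd}(p)\le W\le Nw_7/4$. Then there are at most $C_0$ "critical" indices, with the following property. If none of $r,\dots,r'-1$ is critical, some vertical segment runs from $D_r$ to $D_{r'}$ and crosses each $D_i$ within $W+1$ gaps of $p$.*

*Proof.* Call $i$ *critical* if a singular gap on the forward side of $D_i$ lies within $W+1$ gaps of the gap crossed by $p$.

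Suppose two critical indices give the same singular gap of $S$. Closing up the part of $p$ between them gives a loop of height at most $k+2$ and width at most $3W+2$. It translates a directed edge of $T$ along a geodesic, so it is essential. This contradicts Proposition 4.5(2). Hence there are at most $C_0$ critical indices.

If $i$ is not critical, $p$ leaves $D_i$ in the middle of a row of $2W+3$ squares. It cannot escape sideways, so the top of the row lies in $D_{i+1}$. Start a vertical segment next to $p$ on $D_r$. Its distance from $p$ grows only when $p$ crosses $b$, so it stays in these rows. ∎

Let $x$ be as in Theorem 6.1. Represent it by a loop in the interior of $H_+$ that crosses the disks of $a$ minimally. Extend this loop to a map $f\colon\mathbb D\to M$ of a disk, transverse to $S$. The components of $f^{-1}(S)$ are called *circles*. For a loop $c$ in $S$, put
$$\|c\|=\operatorname{ht}(c)/h_7+\operatorname{wd}(c)/w_6 .$$
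This quantity is invariant under the symmetry described after Proposition 4.5.

Choose $f$ so that the sum of $\|c\|$ over all circles is minimal. Circles that are null-homotopic in $S$ can be removed, so we assume there are none. We also put every circle in minimal position with both $a$ and $b$.

The circles cut $\mathbb D$ into planar *pieces*, each mapped to $H_+$ or $H_-$. In a piece mapped to $H_+$, consider the arcs in the preimage of the disks of $a$, ignoring closed components. They cut the piece into *faces*. A disk face with one arc in its boundary is a *monogon*, and one with two is a *quadrilateral*. A *band* is a maximal family of arcs joined by quadrilaterals.

A *block* consists of $4h_7$ consecutive quadrilaterals of a band. Its two *sides* lie in the boundary of the piece, and they lift to paths crossing the same disks. A block is *narrow* if at least one side lies on a circle, and the sides lying on circles have total width at most $40w_6$. The same definitions apply, by symmetry, to pieces mapped to $H_-$.

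**Lemma 6.3.** *No narrow block has both sides on circles. If a narrow block has a side on $\partial\mathbb D$, then the conclusion of Theorem 6.1 holds.*

*Proof.* By symmetry we may assume that the piece is mapped to $H_+$. Let $p,q$ be the lifted sides. A side on a circle contains no wave, by Lemma 5.2, and so traces a geodesic of $T$.

Let $C_1$ be the least power of two with $C_1\ge4C_0+4$. Divide the first quarter of the block into windows of $C_1h_6$ quadrilaterals. In some window, the sides on circles have total width at most
$$W=40w_6\cdot C_1h_6/h_7=40C_1w_7 .$$
Apply Lemma 6.2 to these sides. There are at most $2C_0$ critical indices in all. So each side on a circle follows a vertical segment over one common run of $h_6$ quadrilaterals. If the other side lies on $\partial\mathbb D$, this proves the second assertion.

Suppose both sides lie on circles. By Theorem 5.1 the two vertical segments are equal or parallel. By Proposition 4.5(4) they are less than $w_1$ gaps apart. Hence $p$ and $q$ are joined by an arc $A\subset\hat a$ of width at most $2w_1$ in the first quarter. In the same way they are joined by such an arc $A'$ in the last quarter.

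Let $p',q'$ be the parts of $p,q$ between $A$ and $A'$. The loop formed by these four paths has width at most $4w_1+40w_6$. By Lemma 5.2 it lifts to a loop in the universal cover of $S$.

There, a lift of $b$ that crosses exactly one of $A,A'$ must cross $p'$ or $q'$. The lifts crossing both span a rectangle of height at least $2h_7$, so there are at most $w_6$ of them. Therefore
$$\operatorname{wd}(A)+\operatorname{wd}(A')\le\operatorname{wd}(p')+\operatorname{wd}(q')+2w_6 .$$

Homotope the two corresponding arcs of the block onto $A$ and $A'$. Redefine $f$ on the part of the block between them to be a null-homotopy in $S$, and push it into $H_-$. This replaces $p',q'$ by $A,A'$ in the system of circles. The total width increases by at most $2w_6$, while the total height drops by at least $4h_7-2$. So the sum of $\|c\|$ decreases, contrary to the choice of $f$. ∎

*Proof of Theorem 6.1.* Suppose the conclusion fails. By Lemma 6.3 there are no narrow blocks.

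If some circle has $\|c\|\le100$, let $\mathbb D'$ be the subdisk bounded by an innermost such circle. Otherwise let $\mathbb D'=\mathbb D$. Let $\nu$ be the number of circles in the interior of $\mathbb D'$. Let $\mathsf H$ and $\mathsf W$ be the sums of $\operatorname{ht}(c)/h_7$ and $\operatorname{wd}(c)/w_6$ over these circles, and put $\Lambda=\mathsf H+\mathsf W$. Then $\nu\le\Lambda/100$.

The loop $\partial\mathbb D'$ does not bound a disk piece of $\mathbb D'$, either because $x\ne1$ or by Lemma 5.2. So $\nu\ge1$. An innermost circle bounds a disk piece, and Lemma 5.2 gives
$$\Lambda>250. \tag{6.1}$$

Let $\mu$ be the number of monogons in $\mathbb D'$. A monogon along a circle gives a wave, which contributes more than 100 to $\|c\|$ by Lemma 5.2. No monogon lies along $\partial\mathbb D'$, either by the choice of the boundary loop or because $\|\partial\mathbb D'\|\le100$. Hence $\mu\le\Lambda/100$.

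Next we count the bands in a piece $P$ containing at least one arc. Give a face with Euler characteristic $\chi$ and with $e$ arcs in its boundary the index $\chi-e/2$. The indices add up to $\chi(P)$. Only monogons have positive index, namely $1/2$. A face of negative index has $e\le6|\chi-e/2|$. So if $P$ has $\mu(P)$ monogons, its bands have at most $4\mu(P)-6\chi(P)$ ends. A band without ends fills an annulus piece.

In all cases, including pieces without arcs, $P$ has at most $2\mu(P)-3\chi(P)+3$ bands. There are $\nu+1$ pieces in $\mathbb D'$, and their Euler characteristics add up to 1. So the total number $B$ of bands satisfies
$$B\le2\mu+3\nu\le\Lambda/20 .$$

Consider a band with $k$ arcs in a piece mapped to $H_+$, with at least one side on a circle in the interior of $\mathbb D'$. It contributes at most $2k/h_7$ to $\mathsf H$, and it contains at least $k/(4h_7)-1$ non-overlapping blocks. If $\mathbb D'\ne\mathbb D$, set aside the bands with a side on $\partial\mathbb D'$. Their total contribution to $\Lambda$ is at most $\|\partial\mathbb D'\|\le100$.

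Every block of a remaining band contributes more than 40 to $\mathsf W$, since it is not narrow. So the remaining bands in $H_+$ contribute to $\mathsf H$ at most $\mathsf W/5$ plus 8 for each band. The symmetric estimate holds for $H_-$. Adding them gives
$$\Lambda\le\Lambda/5+8B+100\le3\Lambda/5+100 .$$
Thus $\Lambda\le250$, contrary to (6.1). ∎

## 7. Proof of Main Theorem 2.2

Theorem 6.1 concerns only the homotopy class of a loop in $H_+$. We need two lemmas to pass from this class to the position of a simple loop on $S$.

**Lemma 7.1.** *Let $\gamma$ be a simple loop whose class in $F$ is hyperbolic, with an axis containing a full word. Then there is a disk system $a'$ such that $(a',\gamma)$ is admissible.*

*Proof.* Start with the equivariant map $\hat S\to T$ dual to $\hat a$. Change it by an equivariant homotopy, supported over a compact part of $S$, to a map $\theta$ that sends each lift of $\gamma$ monotonically onto its axis. We take $\theta$ transverse to the midpoints of the edges.

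Since edge stabilizers are trivial, the components of the preimage of a midpoint are closed curves. A lift of $\gamma$ meets this preimage at most once, so it misses the components that bound disks in $\hat S$. We remove those components by a further homotopy.

Let $c$ be a remaining component over an edge $e$. Along any ray of $T$, the components of $\hat a$ eventually lie on one side of the compact curve $c$. This colours the ends of $T$ with two colours. Both colours occur because $c$ bounds no disk.

Regard the two halves of $e$ as edges pointing away from its midpoint, and direct all other edges away from $e$. Call an edge *mixed* if ends of both colours lie beyond it. Since $c$ is compact, only finitely many edges are mixed.

Suppose there is a mixed edge. Choose one, $e'$, with no mixed edge beyond it, and let $v$ be its far vertex. Every other edge at $v$ has a well-defined colour. Both colours occur, and by compactness of $c$ one of them occurs only finitely often. By (F1), the axis of some lift of $\gamma$ turns at $v$ between edges of different colours. This lift must cross $c$. But its axis does not contain $e$, a contradiction.

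So the two half-trees determined by $e$ each have one colour, and these colours differ. By (F1), some lift of $\gamma$ has an axis containing $e$. This lift crosses every component over $e$, so there is exactly one component.

These curves project to a union $a'$ of disjoint meridians with dual tree $T$, and $\gamma$ is tight with respect to $a'$. The disks of $a'$ cut $H_+$ into parts whose fundamental groups are the vertex stabilizers. Hence $a'$ is a disk system. ∎

Let $E$ be a compact orientable irreducible atoroidal 3-manifold, and let $P\subset\partial E$ be a union of disjoint, non-parallel, incompressible annuli. The pair $(E,P)$ is *acylindrical* if the *free boundary* $\partial E-P$ is incompressible and every incompressible annulus with boundary in it is boundary-parallel. We exclude solid tori and the product of a pair of pants with an interval.

Johannson's theorem [Jo, Theorem 24.2] (see [CM] for pairs) has the following consequence. *Every homotopy equivalence of pairs from an acylindrical pair to a pair $(E',P')$, with $E'$ compact, orientable and irreducible and $P'$ a union of disjoint incompressible annuli in $\partial E'$, is homotopic through maps of pairs to a homeomorphism.* The free boundary of $(E',P')$ is automatically incompressible. Indeed, this property is equivalent to the absence of a free splitting of the fundamental group relative to the annuli [Bo].

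**Lemma 7.2.** *Let $u,u'$ be essential simple loops, with $d(u,\Delta_+)$ larger than a suitable constant. Then $u=\varphi(u')$ for some $\varphi\in\Gamma_+$ in each of the following cases.*

1. *The loops $u$ and $u'$ are homotopic in $H_+$.*
2. *They bound twice-punctured disks $Y$ and $Y'$. For suitable base paths, $\pi_1(Y)$ and $\pi_1(Y')$ have bases of loops around the punctures that represent the same pair $x_1,x_2\in F$.*

*Proof.* Let $E$ be the exterior of $t_+$ in $V_+$, and let $P$ be the union of the annuli around the strings. Every meridian meets $u$ more than four times.

Moreover, every incompressible annulus in $E$ with boundary in $S-u$ is boundary-parallel. Otherwise it could be made disjoint from the disks of $a$, or it could be boundary-compressed towards $S$ to a meridian disk. In either case a boundary curve of the annulus would be essential in $S$ and disjoint from a meridian, giving $d(u,\Delta_+)\le2$.

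(1) The pair formed by $E$ and the union of $P$ with an annular neighbourhood of $u$ is acylindrical. The identity of $E$ is homotopic to a homotopy equivalence onto the corresponding pair for $u'$. Johannson's theorem gives a homeomorphism of $E$, homotopic to the identity, that preserves $P$ and takes $u$ to $u'$. It extends over the strings to an element of $\Gamma_+$.

(2) Up to conjugacy and inversion, $u$ and $u'$ represent $x_1x_2^{\epsilon}$ and $x_1x_2^{\epsilon'}$ for some signs $\epsilon,\epsilon'$. By (1), it suffices to show that these classes agree up to inversion. If $x_1$ and $x_2$ encircle the same string, then both loops are null-homologous in $H_+$, and so $\epsilon=\epsilon'$.

Otherwise, let $X$ and $X'$ be the doubles of $E$ along $Y$ and $Y'$, each with the annuli coming from $P$. Since $Y$ is incompressible, $\langle x_1,x_2\rangle$ is free of rank two. So both doubles have fundamental group $F*_{\langle x_1,x_2\rangle}F$, with the same annulus subgroups.

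The pair $X$ is acylindrical. To see this, suppose an essential disk, annulus or torus meets $Y$ minimally. Then either $Y$ cuts off from it a meridian disk meeting $u$ at most four times, or all its parts are annuli disjoint from $u$. The first case is impossible. In the second, the parts are boundary-parallel, and so their union is inessential.

Johannson's theorem gives a homeomorphism $X\to X'$ inducing this identification of groups. It takes $u$ to a loop $v$ in the free boundary of $X'$ that represents an element of $\pi_1(Y')$. Thus $v$ is homotopic in $X'$ to its mirror image. By acylindricity, it is homotopic to its mirror image within the free boundary, as an oriented loop.

The free boundary is a surface doubled along $u'$. In a symmetric hyperbolic metric, the only oriented simple closed geodesic preserved by the reflection is the mirror circle. So $v$ is parallel to $u'$. Folding $X'$ onto $E$ shows that $u$ and $u'$ are homotopic in $H_+$. ∎

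*Proof of Main Theorem 2.2.* By symmetry, it suffices to prove (2.1) for $\gamma\in Z-\Delta_+$.

By Dehn's lemma, $\gamma$ is non-trivial in $F$. Theorem 6.1, Lemma 5.2 and Lemma 7.1 give an admissible pair $(a',\gamma)$ and an embedded segment $\sigma'\subset\gamma$ of length $h_6$ with the same word as a vertical segment $\sigma$. We work simultaneously in the two *pictures* $(a,\sigma)$ and $(a',\sigma')$. We write $\sigma[i,j]$ for the subsegment between positions $i$ and $j$, and use this notation in both pictures when the argument is the same.

**Step 1. Choice of a return.** By Lemma 4.2, some directed segment $\zeta\subset T$ of length $5h_5$ has two translates running in the same direction in the middle third of the segment traced by $\sigma$. Call a translate of $\zeta$ contained in the traced segment an *occurrence*. Its position is that of its initial edge.

Choose two occurrences with the same direction and with positions $i<j$ in the middle third, so that $j-i$ is minimal. There is at most one occurrence between them, and it has the opposite direction. If it exists, call its position $l$. By Lemma 5.3, occurrences with the same direction are more than $3h_2$ apart. So $j-i>3h_2$, and there are at most seven occurrences in $[i-2h_2,j+2h_2]$.

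In each picture, Theorem 5.1 shows that the two or three chosen occurrences lift to parallel segments over $\zeta$. Let $Q$ be the rectangle they span, and let $\eta$ be the projection of its initial end. Any passage of $\sigma[i,j]$ through $\eta$ continues through $Q$, and so is an occurrence. Hence $\eta$ meets $\sigma[i,j]$ in exactly the two or three chosen points.

**Step 2. A simple loop in each picture.** We construct essential simple loops $u$ in the first picture and $u'$ in the second that satisfy (1) or (2) of Lemma 7.2. Each will be a product of boundedly many subarcs of $\sigma[i,j]$ and $\eta$.

Closing a subsegment between two occurrences along $\eta$ gives a loop based at $\eta$. Its class in $F$ is determined by the two occurrences, because $F$ acts freely on edges. So this class is the same in both pictures. The class for $i$ and $j$ is hyperbolic, since these occurrences have the same direction.

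If there is no position $l$, the loop for $i$ and $j$ is simple in both pictures, and we take it as $u$ and $u'$. Otherwise, the loops for $i,l$ and for $l,j$ are simple in both pictures. Let $x_1,x_2$ be their classes, so that $x_1x_2$ is hyperbolic. If $x_1$ or $x_2$ is hyperbolic, we take the corresponding loops.

Suppose both are elliptic. We claim that, in each picture, each of the two loops surrounds a single puncture. Consider the first; the second is treated in the same way.

The element carrying the occurrence at $i$ to that at $l$ fixes the vertex halfway between them. It carries one half of the intervening segment of $T$ onto the other. By Theorem 5.1, the rectangle between these two occurrences therefore extends up to that vertex. So the loop is homotopic to a simple loop formed by one step and an end $A$ of this rectangle.

This simple loop separates the two punctures of its region. The step cuts off a part of the region that is adjacent to $A$ and contains one puncture. Suppose this part contains a hole. By (F2), every subsegment of length $h_2$ has a step from a hole in this part to a hole outside it, and such a step ends in the interior of $A$. This contradicts Lemma 5.4. So the part is a once-punctured disk, proving the claim.

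The subsegment $\sigma[i,l]$ leaves and returns to $\eta$ on one side, and $\sigma[l,j]$ does so on the other side. A neighbourhood of $\sigma[i,j]\cup\eta$ is therefore a pair of pants, two of whose boundary curves bound once-punctured disks. These disks lie outside the pair of pants, since $x_1x_2$ is hyperbolic. Adding them gives a twice-punctured disk in each picture. We let $u$ and $u'$ be the boundaries of these disks.

**Step 3. The position of $u$ and $u'$.** By Lemma 4.4(2), $u$ is at bounded distance from $c_{j-i+1}$. By Proposition 4.5(5), there is a constant $C_2$ with
$$d(u,\Delta_-)\le C_2,\qquad d(u,\Delta_+)\ge d(\Delta_+,\Delta_-)-C_2 .$$
If $D$ is large, Lemma 7.2 gives $\varphi\in\Gamma_+$ with $\varphi(u')=u$. In particular, $d(u',\Delta_+)=d(u,\Delta_+)$.

Choose $m\in\Delta_+$ with $d(\gamma,m)=d(\gamma,\Delta_+)$, in minimal position with both $\gamma$ and $a'$. A lift of $m$ either lies in a region or contains a simple wave. Let $Q_0$ consist of the first $h_2$ steps of the rectangle $Q$ in the second picture. Its word is full. So by Lemma 3.2, some lift of $m$ contains an arc crossing $Q_0$ from one side to the other. Let $\eta_m\subset m$ be the projection of this arc.

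Slide $\eta$ along $Q_0$ to $\eta_m$. This shows that $u'$ is homotopic to a product of boundedly many subarcs of $\eta_m$ and of
$$\sigma''=\sigma'[i-h_2,\,j+h_2].$$
Each point of $\eta_m\cap\sigma''$ gives an occurrence in $[i-2h_2,j+2h_2]$, so there are at most seven such points.

The loops $m$ and $\gamma$ fill $S$, since otherwise $d(u',m)\le2$. Apply Lemma 4.4(2) and Theorem 4.3 to the pair $(m,\gamma)$. They show that $u'$ is at bounded distance from a geodesic joining $\gamma$ to $m$. Hence there is a constant $C_3$ with
$$d(\gamma,\Delta_+)\ge d(\gamma,u')+d(u',m)-C_3\ge d(\gamma,u')+d(\Delta_+,\Delta_-)-C_2-C_3 .$$
It follows that
$$d(\varphi(\gamma),\Delta_-)\le d(\gamma,u')+d(u,\Delta_-)\le d(\gamma,\Delta_+)-d(\Delta_+,\Delta_-)+2C_2+C_3 .$$
Taking $D\ge2C_2+C_3+2$, and large enough for the preceding steps, we obtain (2.1). ∎

## 8. Relation with earlier results and questions

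The assumption $3g+2n\ge5$ excludes 2-bridge spheres. For these, [LS1] proves $Z=\hat\Gamma(\Delta_+\cup\Delta_-)$ with no condition on the distance, and we have not reproved that theorem. Together, the two results give the equality for bridge spheres of large distance of every bridge number $n\ge2$.

For a Heegaard splitting, Koda and Sakuma [KS] consider the group $\Gamma(M,S)$ of mapping classes of $S$ that preserve the homotopy class of the inclusion into $M$. They ask when $Z$ is the orbit of the meridians under this group. Since
$$\hat\Gamma(\Delta_+\cup\Delta_-)\subset\Gamma(M,S)(\Delta_+\cup\Delta_-)\subset Z,$$
Main Theorem 2.2 answers this question too for large distance. By Maher's theorem that distance grows linearly along a random walk [Ma], both answers apply to a random Heegaard splitting of fixed genus $g\ge2$ with probability tending to one.

We have not computed the constant $D$, and our argument does not show that it can be taken independent of $(g,n)$. Question 1 is not settled here for splittings of distance less than $D$.
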